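\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\begin{document}

\title[Chaos and frequent hypercyclicity without difference sets]{Chaos and frequent hypercyclicity for composition operators, without difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darji and Pires proved that a composition operator on $L^p$ induced by a dissipative system of bounded distortion is frequently hypercyclic exactly when it is chaotic, and they characterized both properties by a summability condition. Their proof rests on a theorem of Bayart and Ruzsa about difference sets. We give a short proof in which that theorem is replaced by a single use of inclusion--exclusion. A few more lines remove the hypothesis of bounded distortion, which answers a question of Darji and Pires.
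\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a separable Banach space. Chaos asks that $T$ have a dense orbit and densely many periodic points. Frequent hypercyclicity, introduced by Bayart and Grivaux \cite{BG06}, asks that one orbit spend a positive proportion of its time in each non-empty open set. Neither property implies the other \cite{BG07,Menet}, but Bayart and Ruzsa \cite{BR} showed that they agree for weighted shifts on $\ell_p$. Darji and Pires \cite[Theorem 3.7]{DP} extended this to composition operators induced by dissipative systems of bounded distortion, where both properties are equivalent to a summability condition (SC).

The hard part is to derive (SC) from frequent hypercyclicity. In \cite{DP}, two lemmas on Radon--Nikodym derivatives reduce this to \cite[Corollary 9]{BR}. That corollary depends in turn on the difference set theorem \cite[Theorem 8]{BR}: if $A\subseteq\N$ has upper density $\delta>0$ and $\eps>0$, then the integers $k$ for which $A\cap(A-k)$ has upper density above $(1-\eps)\delta^2$ form a syndetic set. The same method underlies later results on shifts \cite{BMPP,MP,CDZ}.

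Our aim is to do without it. Instead of comparing a set $A$ of return times with its own translates, we compare it with a set $D$ of times on which the orbit is bounded, chosen to have nearly the largest possible upper density. Such a set cannot be enlarged by much, so it almost contains \emph{every} translate of $A$ (Lemma~\ref{lem}). The theorem follows by averaging one norm inequality over $D$. The only result of linear dynamics that we quote is the Frequent Hypercyclicity Criterion, used for the easy direction as in \cite{DP}.

The lemma also controls the translates of all subsets of $A$ at once, and this makes bounded distortion unnecessary (Theorem~\ref{thm:general}). Whether that hypothesis is needed was asked in \cite[Problem 6.2]{DP}. The recent papers \cite{BM,BDM} still quote the theorem with it, and we know of no earlier answer.

Several ingredients come from earlier work. Section~\ref{sec:suff} condenses an argument of \cite{DP}, and inequality \eqref{eq:key} is a form of the estimate from which both \cite{BR} and \cite{DP} start. Periodic points and frequently hypercyclic vectors are treated together through their return times also in \cite{CDZ}. The supremum in the proof of Lemma~\ref{lem} is a one-orbit version of the parameter $c(T)$ of Grivaux and Matheron \cite{GM}. The maximality argument is akin to the proof of Poincar\'e's recurrence theorem, and to Hindman's observation \cite{Hindman} that finitely many translates of a set of positive upper Banach density cover a set of upper Banach density close to $1$. What we add is Lemma~\ref{lem} and its use in Sections~\ref{sec:bd} and~\ref{sec:general}.

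Section~2 fixes the terminology, Section~3 states the results and Section~4 illustrates them. The proofs are in Section~5, and Section~6 contains two comments.

\section{Definitions and Background Results}

\subsection{Topological dynamics of linear operators}
For $E\subseteq\Z$ and $N\in\N=\{1,2,\ldots\}$, put $d_N(E)=\#(E\cap[1,N])/N$. The \emph{lower density} of $E$ is $\liminf_N d_N(E)$, and its \emph{upper density} is $\ud(E)=\limsup_N d_N(E)$. Both are invariant under translation, since
\begin{equation}\label{eq:shift}
|d_N(E-k)-d_N(E)|\le |k|/N\qquad(k\in\Z).
\end{equation}

\begin{definition}
Let $T$ be a continuous linear operator on a separable Banach space $\cH$. A vector $\varphi$ is frequently hypercyclic if $\{n\in\N:T^n\varphi\in U\}$ has positive lower density for every non-empty open $U\subseteq\cH$. We call $T$ frequently hypercyclic if it has such a vector, and chaotic if it has a dense orbit and a dense set of periodic points.
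\end{definition}

The following criterion is due to Bayart and Grivaux \cite{BG06} and, in this form, to Bonilla and Grosse-Erdmann \cite{BGE}; see also \cite[Theorem 9.9 and Proposition 9.11]{GEP}.

\begin{theorem}[Frequent Hypercyclicity Criterion]\label{FHC}
Let $T$ and $\cH$ be as above, let $\cH_0\subseteq\cH$ be dense, and let $S:\cH_0\to\cH_0$ be a map. Suppose that for each $\varphi\in\cH_0$ we have $TS\varphi=\varphi$ and the series $\sum_{n\ge1}T^n\varphi$ and $\sum_{n\ge1}S^n\varphi$ converge unconditionally. Then $T$ is frequently hypercyclic and chaotic.
\end{theorem}

\subsection{Measurable dynamics}
We work in the setting of \cite{DP}. A \emph{measurable system} $(X,\cB,\mu,f)$ consists of a non-zero $\sigma$-finite measure space and a bijection $f:X\to X$ such that $f$ and $f^{-1}$ preserve measurable sets and null sets, and such that, for some $c>0$,
\begin{equation}\label{star}\tag{$\star$}
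\mu(f^{-1}(B))\le c\,\mu(B)\qquad(B\in\cB).
\end{equation}
Fix $1\le p<\infty$. By \eqref{star}, the \emph{composition operator} $T_f\varphi=\varphi\circ f$ is continuous on $L^p(X)$. The scalars may be real or complex. As the definitions above require, $L^p(X)$ is assumed separable.

\begin{definition}
A set $V\in\cB$ is wandering if the sets $f^k(V)$, $k\in\Z$, are pairwise disjoint. The system is dissipative if $X=\bigcup_{k\in\Z}f^k(W)$ for some wandering set $W$. It is of bounded distortion if, moreover, $W$ can be chosen so that $0<\mu(W)<\infty$ and, for some $K>0$,
\begin{equation}\label{eq:bd}
\frac1K\,\frac{\mu(f^k(W))}{\mu(W)}\le\frac{\mu(f^k(C))}{\mu(C)}\le K\,\frac{\mu(f^k(W))}{\mu(W)}
\end{equation}
for all $k\in\Z$ and all measurable $C\subseteq W$ with $\mu(C)>0$.
\end{definition}

\begin{definition}
The map $f$ satisfies Condition \textup{(SC)} if, whenever $\mu(B)<\infty$ and $\eta>0$, some measurable $B'\subseteq B$ has
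\[
\mu(B\setminus B')<\eta\qquad\text{and}\qquad\sum_{k\in\Z}\mu(f^k(B'))<\infty .
\]
\end{definition}

\section{Statement of the Main Results}

\begin{theorem}[Darji--Pires]\label{thm:DP}
For a dissipative system $(X,\cB,\mu,f)$ of bounded distortion, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ satisfies Condition \textup{(SC)};
\item[(b)] $T_f$ is frequently hypercyclic;
\item[(c)] $T_f$ is chaotic.
\end{itemize}
\end{theorem}

For the second result, let $\rho_k$ be the density of the measure $B\mapsto\mu(f^k(B))$ with respect to $\mu$, and put $G=\sum_{k\in\Z}\rho_k$.

\begin{theorem}[No distortion hypothesis]\label{thm:general}
For every dissipative system, \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent to each other and to
\begin{itemize}
\item[(d)] $G<\infty$ almost everywhere.
\end{itemize}
\end{theorem}

Condition (SC) is symmetric in $f$ and $f^{-1}$, so we obtain the following extension of \cite[Corollary 3.8]{DP}.

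\begin{corollary}
If the system is dissipative and $f^{-1}$ also satisfies \eqref{star}, then $T_f$ is frequently hypercyclic if and only if $T_f^{-1}=T_{f^{-1}}$ is.
\end{corollary}

\section{Applications and Examples}

\begin{example}
Let $X=\Z$, $f(k)=k+1$ and $\mu(\{k\})=w_k>0$, with $w_{k-1}/w_k$ bounded. Then $T_f$ is the backward shift on a weighted $\ell_p(\Z)$, and Theorem~\ref{thm:DP} says that it is frequently hypercyclic if and only if $\sum_k w_k<\infty$. Thus Section~5 also reproves this theorem of Bayart and Ruzsa \cite{BR}.
\end{example}

\begin{example}
Let $a\ge0$, $X=(0,1)\times\Z$ and $f(x,i)=(x,i+1)$. On $(0,1)\times\{i\}$, let $\mu$ have density $(1+|i|)^{-a-x}$ with respect to Lebesgue measure. This system is dissipative, and
\[
\rho_k(x,i)=\Bigl(\frac{1+|i|}{1+|i+k|}\Bigr)^{a+x}.
\]
By Theorem~\ref{thm:general}, $T_f$ is frequently hypercyclic if and only if $a\ge1$. Theorem~\ref{thm:DP} does not apply. Indeed, \eqref{eq:bd} would give $\rho_k(y)\le K^2\rho_k(y')$ for all $k$ and almost all $y,y'\in W$, whereas $\rho_k(x,i)/\rho_k(x',i')\to\infty$ as $k\to\infty$ when $x<x'$.
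\end{example}

\section{Proofs of the Main Results}

\begin{lemma}\label{lem}
Let $T$ be a continuous linear operator on a Banach space and let $\varphi$ be a vector. Call $E\subseteq\N$ \emph{tame} if $\sup_{n\in E}\|T^n\varphi\|<\infty$. If $A$ is tame and $\eps>0$, then there are a tame set $D$ and integers $N_1<N_2<\cdots$ such that
\begin{equation}\label{eq:cover}
\limsup_{j\to\infty}d_{N_j}\bigl((A-k)\setminus D\bigr)<\eps\qquad\text{for every }k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the supremum of the upper densities of tame sets. Choose a tame set $D$ with $\ud(D)>s-\eps$, and then $(N_j)$ with $d_{N_j}(D)\to\ud(D)$.

Finite unions of tame sets are tame and, since $T$ is bounded, so are their translates to the right. Hence $D\cup(A-k)$ is tame if $k\le0$, and it is a translate of the tame set $(D+k)\cup A$ if $k>0$. In both cases its upper density is at most $s$. Therefore
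\[
d_{N_j}\bigl((A-k)\setminus D\bigr)=d_{N_j}\bigl(D\cup(A-k)\bigr)-d_{N_j}(D)
\]
has upper limit at most $s-\ud(D)<\eps$.
\end{proof}

From now on the system is dissipative, $X=\bigcup_k f^k(W)$ with $W$ wandering, and $T=T_f$. Bounded distortion is used only in Section~\ref{sec:bd}.

\subsection{Condition (a) implies (b) and (c)}\label{sec:suff}
Let $\cH_0$ be the linear span of the functions $\chi_E$, where $E$ is wandering and $\sum_k\mu(f^k(E))<\infty$. The map $S\varphi=\varphi\circ f^{-1}$ sends $\cH_0$ into itself, and $TS\varphi=\varphi$. For such a set $E$, the functions $T^n\chi_E=\chi_{f^{-n}(E)}$ and $S^n\chi_E=\chi_{f^n(E)}$, $n\ge1$, have disjoint supports, and the $p$-th powers of their norms are summable. So both series in Theorem~\ref{FHC} converge unconditionally for $\chi_E$, and by linearity on all of $\cH_0$.

If $B'$ is as in (SC), then $\chi_{B'}=\sum_i\chi_{B'\cap f^i(W)}$ in $L^p(X)$, and each term lies in $\cH_0$. By (SC), the closure of $\cH_0$ therefore contains $\chi_B$ whenever $\mu(B)<\infty$. Thus $\cH_0$ is dense, and Theorem~\ref{FHC} gives (b) and (c). \qed

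\subsection{An inequality implied by (b) or (c)}\label{sec:ineq}
Assume (b) or (c). Given a wandering set $V$ with $0<\mu(V)<\infty$, consider the open ball
\[
U=\bigl\{\psi\in L^p(X):\|\psi-2\chi_V\|_p^p<\mu(V)/2\bigr\}.
\]
Let $\varphi$ be a frequently hypercyclic vector in case (b), and a periodic point in $U$ in case (c). Either way, $A=\{m\in\N:T^m\varphi\in U\}$ is tame and has lower density greater than $4\eps$ for some $\eps>0$. Take $D$ and $(N_j)$ from Lemma~\ref{lem}, and choose $M<\infty$ with $\|T^n\varphi\|_p^p\le M$ for all $n\in D$.

Fix a representative of $\varphi$. For $m\in A$, let $E_m=\{x\in V:|\varphi(f^m(x))|\ge1\}$. Since $|T^m\varphi-2|>1$ on $V\setminus E_m$ and $T^m\varphi\in U$,
\begin{equation}\label{eq:half}
\mu(E_m)\ge\mu(V)/2 .
\end{equation}
If $n+k\in A$, then $|T^n\varphi|\ge1$ on $f^k(E_{n+k})\subseteq f^k(V)$. These sets are disjoint for distinct $k$, so
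\begin{equation}\label{eq:key}
\sum_{k\in\Z:\ n+k\in A}\mu\bigl(f^k(E_{n+k})\bigr)\le M\qquad(n\in D).
\end{equation}

\subsection{Proof of Theorem \ref{thm:DP}}\label{sec:bd}
It remains to derive (a) from (b) or (c). Let $W$ satisfy \eqref{eq:bd}, and apply Section~\ref{sec:ineq} with $V=W$. By \eqref{eq:bd} and \eqref{eq:half}, the $k$-th term of \eqref{eq:key} is at least $\mu(f^k(W))/(2K)$. Summing \eqref{eq:key} over $n\in D\cap[1,N]$ and dividing by $N$ gives
\[
\sum_{k\in\Z}d_N\bigl(D\cap(A-k)\bigr)\,\mu(f^k(W))\le 2KM .
\]
For each $k$, by \eqref{eq:cover}, the coefficient
\[
d_N\bigl(D\cap(A-k)\bigr)=d_N(A-k)-d_N\bigl((A-k)\setminus D\bigr)
\]
has lower limit at least $3\eps$ along $(N_j)$. Fatou's lemma now yields
\[
\mu(X)=\sum_{k\in\Z}\mu(f^k(W))\le \frac{2KM}{3\eps}<\infty .
\]
Given $B\in\cB$, the set $B'=B\cap\bigcup_{|i|\le L}f^i(W)$ satisfies $\sum_k\mu(f^k(B'))\le(2L+1)\mu(X)$, and $\mu(B\setminus B')\to0$ as $L\to\infty$. This is (SC). \qed

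\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}
Since $\sum_k\mu(f^k(B'))=\int_{B'}G\dmu$, condition (d) implies (a): take $B'=B\cap\{G\le t\}$ with $t$ large. By Section~\ref{sec:suff}, it remains to derive (d) from (b) or (c).

Suppose that $G=\infty$ on a set of positive measure. Intersecting this set with a suitable $f^i(W)$ and a suitable set of finite measure, we get a wandering set $V$ with $0<\mu(V)<\infty$ on which $G=\infty$. Apply Section~\ref{sec:ineq} to $V$, and put $A_x=\{m\in A:x\in E_m\}$ for $x\in V$. The left side of \eqref{eq:key} equals $\int_V\sum_k\chi_{A_x}(n+k)\rho_k(x)\dmu(x)$, so the same averaging as before gives
\begin{equation}\label{eq:avg}
\int_V\sum_{k\in\Z}d_N\bigl(D\cap(A_x-k)\bigr)\,\rho_k(x)\dmu(x)\le M .
\end{equation}

Fix $L\in\N$. By \eqref{eq:cover}, we can choose $N=N_j$ so large that $d_N(A)\ge4\eps$ and $|k|/N+d_N((A-k)\setminus D)\le\eps$ for all $|k|\le L$. Because $A_x\subseteq A$, this and \eqref{eq:shift} give
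\[
d_N\bigl(D\cap(A_x-k)\bigr)\ge g(x):=\max\{d_N(A_x)-\eps,\,0\}\qquad(x\in V,\ |k|\le L).
\]
Put $G_L=\sum_{|k|\le L}\rho_k$. Then $\int_V gG_L\dmu\le M$ by \eqref{eq:avg}, while by \eqref{eq:half}
\[
\int_V g\dmu\ge\frac1N\sum_{m\in A,\ m\le N}\mu(E_m)-\eps\mu(V)\ge\eps\mu(V).
\]
As $0\le g\le1$, splitting $V$ according to whether $G_L\le t$ shows that
\[
\eps\mu(V)\le\mu\bigl(V\cap\{G_L\le t\}\bigr)+M/t\qquad(t>0).
\]
Here $\eps$ and $M$ do not depend on $L$ or $t$, and $G_L\uparrow\infty$ on $V$. Letting $L\to\infty$ and then $t\to\infty$, we get $\mu(V)=0$, a contradiction. \qed

\section{Final comments}

The intervals $[1,N]$ play no special role. Section~5 remains valid if we put $d_N(E)=\#(E\cap I_N)/\#I_N$ for any intervals $I_N\subseteq\N$ with $\#I_N\to\infty$, average over $D\cap I_N$, and replace $|k|/N$ by $|k|/\#I_N$. If $A$ has positive upper Banach density, the $I_N$ can be chosen so that $\liminf_N d_N(A)>0$. Hence (a)--(d) are also equivalent to upper frequent hypercyclicity and to reiterative hypercyclicity of $T_f$, which are defined by replacing lower density with upper density and upper Banach density, respectively. For weighted shifts this is due to \cite{BR} and \cite{BMPP}.

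Unlike bounded distortion, dissipativity cannot be dropped. Odometers induce composition operators that are chaotic \cite[Example 4.3]{DP}, and even frequently hypercyclic \cite{BM}, although (SC) fails.

\end{document}
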